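\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\title{A sharp bound for the number of parameters of Fuchsian equations with Euler integrals or shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Fuchsian equation of order $n$ which stays irreducible on every finite cover. If it has a solution given by an Euler integral, then at most $2n-1$ differences of its local exponents are independent, whatever the number of singular points and accessory parameters. The same bound is proved for families with shift operators, in any number of variables. It is attained by ${}_nF_{n-1}$. In particular, the Heun equation with generic exponents has no Euler integral for any value of its accessory parameter. For non-rigid equations of order three with three singular points the bound is four, and is attained by the Dotsenko-Fateev equation.
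\end{abstract}

\tableofcontents

\section*{Introduction}
In Part I, we bound the number of parameters of a Fuchsian equation with shift operators (contiguity relations).

Rigid equations have Euler integrals and shift operators \cite{Katz,Osh}. In the presence of accessory parameters, equations with these properties are scarce. Ebisu, Haraoka, Kaneko, Ochiai, Sasaki and Yoshida \cite{Z} obtained one, the equation $Z(A)$ of order 4, from a system of rank 8 in three variables, and connected it with the Dotsenko-Fateev equation. The latter has four free exponents, although a Riemann scheme of its shape has six. Haraoka, Ochiai, Sasaki and Yoshida \cite{H1,H2} then looked for shift operators for equations of order three with five or six free exponents, and found none. We show that there is a general obstruction:
\begin{quote}\it
A strongly irreducible Fuchsian system of rank $n$, in any number of variables, which has shift operators for all its parameters, has at most $2n-1$ independent differences of local exponents.
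\end{quote}
This is Theorem \ref{main}. The bound is sharp for each $n\ge2$. The proof has two steps. We first show that such a family must become reducible along a hyperplane. We then show that the factors along the hyperplane are joined by extensions compatible with the shifts, and that these extensions leave room for few parameters.

\medskip
In Part II, we pass from families to individual equations. If a strongly irreducible equation of order $n$ has a non-zero solution
$$\int P_1(x,z)^{\ell_1}\cdots P_k(x,z)^{\ell_k}\,dz_1\cdots dz_q,\qquad \ell_i\in\C,$$
then its exponent differences span a space of dimension at most $2n-1$ in $\C/\Q$ (Theorem \ref{euler}). It follows that, among the equations with at least three singular points and independent exponents, only the Gauss equation has an Euler integral.

We then return to the problem of \cite{H1,H2}. A non-rigid equation of order three with three singular points has at most four parameters in either sense (Theorem \ref{three}). When all six exponents are free, no algebraic choice of the accessory parameter gives even one shift operator (Theorem \ref{noshift}).

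\medskip
For rigid equations the bound $2n-1$ is a numerical consequence of the index of rigidity; see the classification of Roberts, recalled in \cite{Osh}. Without rigidity, the closest work is that of Etingof and Varchenko \cite{EV}. For periodic families linear in the parameters, they prove that the jumping loci are, in codimension one, rational hyperplanes. The idea of combining periodicity with exponential growth of the monodromy is taken from them; what we need in addition is that such hyperplanes exist. The lattice argument in \S\ref{walls} follows the pattern of the Ore-Sato theorem, and the Mellin transform is used as by Loeser and Sabbah \cite{LS}. Lemma \ref{link} adapts Ribet's lemma and its graph version \cite{Rib,BG}. The passage to individual equations rests on \cite{BW,BGLW}.

\part{Families with shift operators and the bound $2n-1$}
In \S\ref{fam}, contiguous families are defined and the main theorem is stated.\par\noindent
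\S\ref{growth} estimates the degrees of iterated shift operators.\par\noindent
In \S\ref{walls}, hyperplanes of reducibility are shown to exist.\par\noindent
\S\ref{ext} counts the parameters of an extension of two families.\par\noindent
In \S\ref{pf}, the main theorem is proved.

\section{Contiguous families}\label{fam}
\subsection{Statement of the theorem}
Let $X$ be a smooth connected affine curve over $\C$, with completion $\overline X$ and function field $K$. Let $S=\C^m$ be the space of parameters $s$, let $L=\C(s)$, and let $\overline L$ be an algebraic closure of $L$.

A {\bf family} of rank $n$ is a vector bundle of rank $n$ on $X_{\overline L}$ with a connection $\nabla$ having regular singularities. For example, a Fuchsian equation whose coefficients are algebraic in $s$, and whose singularities in $X$ are apparent, defines a family. Irreducibility is always meant over $\overline L$. Giving values to $s$ we get the {\it members} of the family. A point is {\it very general} if it is generic over a countable algebraically closed field of definition of the data at hand. A very general member is thus a base change of the generic one.

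A family, or a single equation, is {\bf strongly irreducible} if it is irreducible on every connected finite cover of $X$. Equivalently, the identity component of the Zariski closure of the monodromy group (of a very general member) acts irreducibly.

\begin{dfn}
Let $\mathcal G$ be the group of $\C$-automorphisms of $\overline L$ which send $s$ to $s+\gamma$ for some $\gamma\in\Z^m$. A family is {\bf contiguous} if its conjugates under $\mathcal G$ fall into finitely many isomorphism classes.
\end{dfn}

If the coefficients are rational in $s$, this says that there is an invertible shift operator for every $\gamma$ in a subgroup of finite index of $\Z^m$. Irreducible constituents of a contiguous family are contiguous. So are its additions and middle convolutions, if their parameters are affine functions of $s$ with rational linear part.

The local exponents at $p\in\overline X\setminus X$ are taken in $\overline L/\Z$.

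\begin{lmm}
Each local exponent of a contiguous family has the form $c+\beta(s)$, where $c\in\C$ and $\beta$ is a linear form with rational coefficients.
\end{lmm}
\begin{proof}
An exponent $e$ has a finite $\mathcal G$-orbit modulo $\Z$. So $\partial e/\partial s_i$ has a finite orbit, and is algebraic over the fixed field of $\mathcal G$, which is $\C$. Hence $e=c+\beta(s)$, and $\beta$ is integral on a subgroup of finite index of $\Z^m$.
\end{proof}

We call $\beta$ a {\bf weight} at $p$. Let $U(E)$ be the $\Q$-space spanned by all differences of two weights of $E$ at the same point, and put
$$N(E):=\dim U(E).$$
This number is not changed by additions or by finite covers of $X$.

\begin{thm}\label{main}
A strongly irreducible contiguous family $E$ of rank $n$ satisfies
$$N(E)\le 2n-1.$$
\end{thm}

\begin{rmk}[Several variables]
For an integrable system on a smooth quasi-projective variety, define $N$ by the exponents along the boundary components of a projective normal crossing compactification. A general complete intersection curve meets each component transversely, and carries the whole monodromy group by the Lefschetz theorem. So the bound holds in any number of variables.
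\end{rmk}

\begin{rmk}[Sharpness]\label{conn}
Suppose the monodromy group is generated by local monodromies each of which has $n-1$ exponent differences independent in $\C/\Q$. The Zariski closure of its image in $PGL_n$ is generated by tori, hence connected. So irreducibility implies strong irreducibility. This applies to the equation of ${}_nF_{n-1}$, which has $N=(n-1)+(n-1)+1$ for $n\ge2$.

Irreducibility alone does not give a bound: $\prod_{j=1}^m\bigl((\sqrt x-j)/(\sqrt x+j)\bigr)^{s_j}$ and its inverse solve an irreducible contiguous family of rank 2 with $N=m$.
\end{rmk}

\subsection{Equivariant families}
Let $\Lambda\subset\Z^m$ have finite index. An {\bf equivariant family} is a family defined over $L$, with an action of $\Lambda$ by operators $\sigma_\gamma$ which commute with $\nabla$ and satisfy
$$\sigma_\gamma\bigl(h(x,s)v\bigr)=h(x,s+\gamma)\,\sigma_\gamma v.$$
Equivariant families form an abelian category. The words {\it simple}, {\it composition factor} and {\it extension} refer to this category. A {\bf difference module} is a finite dimensional $L$-space with such an action of $\Lambda$.

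\begin{lmm}\label{model}
An irreducible contiguous family comes from an equivariant one, for a suitable $\Lambda$.
\end{lmm}
\begin{proof}
The stabilizer in $\mathcal G$ of the class of $E$ maps onto a subgroup $\Lambda$ of finite index in $\Z^m$. No non-zero divisor of $S$ is $\Lambda$-invariant. The stabilizer of the class in ${\rm Gal}(\overline L/L)$ corresponds to a finite extension of $L$ with $\Lambda$-invariant branch divisor. As $S$ is simply connected, this extension is $L$. By Schur's lemma, the obstruction to defining $E$ over $L$ is then a Brauer class of $L$. Its ramification divisor is also $\Lambda$-invariant, so by purity it comes from ${\rm Br}(\C^m)=0$.

Now choose operators $\sigma_\gamma$. They form an action up to a class in $H^2(\Lambda,L^*)$. Taking determinants at a point of $X(\C)$, we see that this class is killed by $n$. Factorization into monic irreducible polynomials gives
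$$L^*=\C^*\times\bigoplus\Z[\Lambda/\Lambda_Z],$$
where $Z$ runs over the orbits of prime divisors and $\Lambda_Z$ is the stabilizer. By Poincar\'e duality and Shapiro's lemma, $H^2(\Lambda,\Z[\Lambda/\Lambda_Z])=H_{m-2}(\Lambda_Z,\Z)$, which is torsion free. So the class lies in $H^2(\Lambda,\C^*)=\Hom(\bigwedge^2\Lambda,\C^*)$, and it vanishes on $n\Lambda$.
\end{proof}

The {\bf types} of an equivariant family are the isomorphism classes of the irreducible constituents of the underlying family. We say that $E$ is {\bf prepared} if each type is strongly irreducible and comes from an equivariant family. This is achieved by passing to a finite \'etale cover of $X$ on which the Zariski closure of the monodromy is connected, and then shrinking $\Lambda$ by Lemma \ref{model}. Every composition factor $M$ of a prepared family has the form
$$M=\rho\otimes D,\qquad D=\Hom_\nabla(\rho,M),$$
where $\rho$ represents a type and $D$ is a simple difference module.

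\subsection{Restriction onto a hyperplane}
A {\it rational hyperplane} is a hyperplane $H=\{\alpha(s)=c\}$, where $\alpha$ has rational coefficients and $c\in\C$. Put $\Lambda_H=\Lambda\cap\ker\alpha$.

Spread an equivariant family $E$, with a logarithmic extension to $\overline X$, over a Zariski open subset of $S$. For all but finitely many translates $H+\gamma$ $(\gamma\in\Lambda)$, these data and the action of $\Lambda_H$ are regular at the generic point of $H+\gamma$. Restricting there and translating back, we get a $\Lambda_H$-equivariant family $E|_H$ with parameter space $H$.

The operators $\sigma_\gamma$ identify the various choices with reductions of stable lattices over one discrete valuation ring. By the Brauer-Nesbitt argument, the composition factors of $E|_H$ do not depend on the choice. The weights of $E|_H$ are the restrictions of those of $E$, so
\begin{equation}\label{drop}
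N(E)\le N(E|_H)+1.
\end{equation}
If $E$ is simple and $E|_H$ is not, we call $H$ a {\bf wall} of $E$. The same definitions apply to difference modules.

\section{Growth of the shift operators}\label{growth}
For $w\in\Lambda$ and $h\in K(s)$, let $\deg_wh$ be the degree in $t$ of $h(s+tw)$. The degree of a matrix is the largest degree of its entries. Let $A_\gamma$ be the matrix of $\sigma_\gamma$ in a basis over $K(s)$. An equivariant family or a difference module is {\bf balanced} if, for each $w\in\Lambda$, the non-negative integers
$$\deg_wA_{jw}+\deg_wA_{jw}^{-1}\qquad(j=1,2,\dots)$$
are bounded. This does not depend on the basis.

\begin{prp}\label{bal}
An irreducible equivariant family is balanced.
\end{prp}
\begin{proof}
Restriction to a very general line $s^0+tw$ does not change the degrees. So assume $L=\C(t)$, and write $\sigma$ for the shift by 1. Fix a derivation $\partial\neq0$ of $K$ and a cyclic vector $v$, with equation $\partial^n+a_1\partial^{n-1}+\dots+a_n$.

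\smallskip\noindent\underline{Step 1}: $\deg a_i\le i$.
Suppose $\nu=\max(\deg a_i/i)>1$, and work over $\overline K((t^{-1/n!}))$. In the basis $t^{-i\nu}\partial^iv$ the connection matrix is $t^\nu(B+o(1))$, where $B$ is not nilpotent. The formal splitting lemma \cite{Was} decomposes the connection into blocks, one for each eigenvalue of $B$. A horizontal map between blocks with different eigenvalues is zero, since its leading coefficient would intertwine the two parts of $B$. As $t\mapsto t+1$ does not change leading terms, $\sigma$ preserves each block.

Take a block of rank $k$ with eigenvalue $b\ne0$, and a generator $e$ of its determinant. Then $\partial e=qe$ and $\sigma e=ge$, where $q=kbt^\nu+\cdots$. Since $\sigma$ commutes with $\partial$,
$$q(t+1)-q(t)=\partial g/g.$$
The left side has degree $\nu-1>0$ and the right side has degree at most 0, a contradiction.

\smallskip\noindent\underline{Step 2}: the monodromy grows at most exponentially.
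In the basis $t^{-i}\partial^iv$ the connection matrix has degree at most 1. Write its entries, and those of the change of basis and its inverse, as quotients of elements of $K[t]$. Take a very general base point $x_0$. Represent $g\in\pi_1(X,x_0)$ by a loop avoiding the zeros and poles of $\partial$ and of the non-zero coefficients of these polynomials. Along this loop the connection matrix is $O(|t|)$ uniformly. So the monodromy matrix satisfies $\|M_g(t)\|\le e^{C|t|}$ for large $|t|$, with $C$ depending on $g$.

\smallskip\noindent\underline{Step 3}.
The operator $\sigma$ acts on the $\C(t)$-space $\End(E_{x_0})$. Let $\phi$ be an element of it, with minimal relation
$$\sigma^d\phi+b_1\sigma^{d-1}\phi+\dots+b_d\phi=0,\qquad b_d\ne0.$$
Since $\sigma$ intertwines the monodromy, the sequences $u_j={\rm tr}\bigl(M_g(j)\phi(j)\bigr)$ satisfy
$$u_{j+d}+b_1(j)u_{j+d-1}+\dots+b_d(j)u_j=0\qquad(j\gg0).$$
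By Burnside's theorem the $M_g(j)$ span the matrix algebra, so these sequences span all solutions. Hence every solution grows at most exponentially.

Suppose $\mu=\max(\deg b_i/i)>0$. Then $u_j/(j!)^\mu$ satisfies a recurrence with convergent coefficients, whose limiting characteristic polynomial has a root $\lambda\ne0$. Perron's theorem \cite{Per} gives a solution with $\limsup|u_j/(j!)^\mu|^{1/j}=|\lambda|$, which is impossible. So $\deg b_i\le0$ for all $i$, and the degrees of the $\sigma^j\phi$ are bounded. The matrix of $\sigma^j$ on $\End(E_{x_0})$ has degree $\deg A_j+\deg A_j^{-1}$, and the proposition follows.
\end{proof}

\begin{lmm}\label{inherit}
If $E$ is balanced, so are the composition factors of $E$ and of $E|_H$. If $\rho\otimes D$ is balanced, so is $D$.
\end{lmm}
\begin{proof}
For subquotients use a block triangular basis. For tensor products the integers in the definition add up.

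Let $w\in\Lambda_H$, and let $q\in K[s]$ be a common denominator of $A_w^{\pm1}$. Then $\prod_{i<j}q(s+iw)$ is a common denominator of $A_{jw}^{\pm1}$. On all but finitely many translates of $H$, the restriction of $q$ has the same $\deg_w$ as $q$. On such a translate, restriction does not increase $\deg_wA_{jw}^{\pm1}$ for any $j$.
\end{proof}

\section{Existence of walls}\label{walls}
\begin{thm}\label{wall}
Let $E$ be a strongly irreducible equivariant family, and let $w\in\Lambda$ be parallel to every wall of $E$. Then there are a unit $g$ on $X$ and an integer $k>0$ such that
$$\beta(kw)=\ord_pg$$
for every $p$ and every weight $\beta$ at $p$. Consequently $U(E)$ is contained in the span of the linear forms defining the walls.
\end{thm}

\begin{prp}\label{wallD}
A simple balanced difference module of dimension at least $2$ has a wall.
\end{prp}

\subsection{Proof of Theorem \ref{wall} and Proposition \ref{wallD}}
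We treat the two cases together. Let $E$ be the family or the difference module, and let $F=K$ or $F=\C$ accordingly. In both cases $E$ is simple and balanced. Let $w\ne0$ be parallel to every wall.

\smallskip\noindent\underline{Step 1}: comparison of lattices.
Let $M$ be the $F[s]$-span of a finite set of generators of $E$. Outside finitely many prime divisors of $S$, it is preserved by $\nabla$, by the generators of $\Lambda$ and by their inverses. For a prime divisor $Z\subset S$, let $M_Z$ be the localization of $M$ at $Z$. Then
$$M_Z^\gamma:=\sigma_\gamma(M_{Z+\gamma})\qquad(\gamma\in\Lambda)$$
is a lattice over the local ring of $F[s]$ at $Z$. For $\gamma$ outside finitely many cosets of $\Lambda_Z$, it is stable under $\nabla$ and $\Lambda_Z$, and does not change when a generator of $\Lambda$ is added to $\gamma$. Exceptional cosets occur for only finitely many orbits of $Z$.

If $\Lambda/\Lambda_Z$ has rank at least 2, it has one end. So all but finitely many cosets give the same lattice.

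Otherwise $Z=\{\alpha(s)=c\}$ is a rational hyperplane, and we may assume $\alpha(\Lambda)=\Z$. We get two lattices $M_Z^\pm$, for $\alpha(\gamma)\to\pm\infty$. If they are not homothetic, a suitable multiple of $M_Z^-$ has a proper non-zero image in the reduction of $M_Z^+$, and $Z$ is a wall. So they are homothetic whenever $\alpha(w)\ne0$. For the difference module generated by $\Gamma(\alpha(s)-c)$, the two lattices differ by one power of $\alpha-c$, and no other orbit is exceptional. Tensoring $E$ with finitely many powers of such modules, we may assume
$$M_Z^+=M_Z^-\qquad\text{whenever }\alpha(w)\neq0.$$
This changes neither the connection, nor the walls, nor the property of being balanced.

\smallskip\noindent\underline{Step 2}: an eigenvector of $\sigma_w$.
Choose coordinates $s=(t,s')$ with $w=(1,0)$, and put $F'=F(s')$. Consider the $F'[t]$-lattice generated by $M$. The operator $\sigma_w$ fails to preserve it at only finitely many primes $Z$. For each of them, the lattices $M_Z^{jw}$ with $j\gg0$ and with $j\ll0$ coincide by Step 1. Along the $w$-orbit of $Z$, replace the lattice by this common limit. This changes it at finitely many primes, and gives an $F'[t]$-lattice stable under $\sigma_w^{\pm1}$.

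In a basis of this lattice $A_{jw}\in GL_n(F'[t])$. So $\deg A_{jw}^{-1}\ge0$, and since $E$ is balanced, $\deg A_{jw}$ is bounded. Hence the $F'$-linear operator $\sigma_w$ preserves a non-zero finite dimensional subspace, and has an eigenvalue in $\overline{F'}$.

Eigenvectors with distinct eigenvalues are independent over $\overline{F'}(t)$, because a quotient $h(t+1)/h(t)$ can be constant only if it is 1. So there are finitely many eigenvalues. The monic polynomial having them as simple roots is invariant under $\Lambda$, and therefore has coefficients in $F$.

After a finite extension of $F$, take an eigenvalue $\kappa\in F$, and put $E'=\ker(\sigma_w-\kappa)$. This $F'$-space is stable under $\Lambda$ and, by direct computation, under $\nabla-t\,d\kappa/\kappa$. Since $E$ is still simple,
$$E=F'(t)\otimes_{F'}E'.$$

\smallskip\noindent\underline{Step 3}: conclusion.
For a family, the connection matrix in a basis of $E'$ is $\Omega(s')+t\,d\kappa/\kappa$. So every weight at a point of the cover takes on $w$ the value $\ord\kappa$. Let $k$ be the degree of the cover and $g$ the norm of $\kappa$. Then $g$ is a unit on $X$, since the weights at points of $X$ vanish. This proves the theorem.

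For a difference module without walls, let $w$ be the first vector of a basis of $\Lambda$. Then $E'$ is a simple balanced difference module without walls in $m-1$ variables. By induction on $m$, it has dimension 1. \qed

\subsection{Directions in which the exponent differences are constant}
Let $R$ be a connection on $X$ over $\C$, and let $f=(f_1,\dots,f_r)$ be units on $X$. We write $R\otimes f^t$ for the connection $\nabla+\sum t_i\,df_i/f_i$ over $\C(t_1,\dots,t_r)$. It is equivariant for the {\it standard shifts} $v(t)\mapsto f_i\,v(t+{\bf e}_i)$.

\begin{cor}\label{const}
Let $\rho$ be a strongly irreducible equivariant family, and let $w_1,\dots,w_r\in\Lambda$ be independent vectors annihilated by $U(\rho)$. Let $\rho^0$ be the member at a very general point $s^0$. After replacing the $w_i$ by multiples, the restriction of $\rho$ to $s^0+\sum t_iw_i$ is isomorphic, as a connection, to $\rho^0\otimes g^t$ for some units $g_i$.
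\end{cor}
\begin{proof}
The family $\det\rho$ has no wall. Apply Theorem \ref{wall} to it and replace the $w_i$ by multiples. We get units $g_i$ with $\beta(w_i)=\ord_pg_i$ for all weights $\beta$ of $\rho$ at $p$. So $\rho':=\rho\otimes g^{-t}$ has constant exponents.

The members of $\rho'$ at $t\in\Z^r$ are isomorphic to $\rho^0$. Hence so are their Deligne extensions to $\overline X$ \cite{Del}, which fit into one algebraic family over a Zariski open set of $t$, the exponents being constant. On the projective curve $\overline X$, the space of horizontal homomorphisms commutes with specialization over a smaller open set. That set meets $\Z^r$. So there is a non-zero homomorphism $\rho^0\otimes\C(t)\to\rho'$, which is an isomorphism by irreducibility.
\end{proof}

\section{Extensions of two families}\label{ext}
\subsection{Stable lines in twisted cohomology}
A pseudo-reflection is an invertible matrix $M$ with $\rk(M-1)=1$.

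\begin{lmm}\label{line}
Let $R$ be a strongly irreducible regular connection on $X$ over $\C$. Let $f_1,\dots,f_r$ $(r\ge1)$ be units with linearly independent divisors. Suppose that $H^1_{\rm dR}(R\otimes f^t)$ contains a line stable under the standard shifts. Then one of the following holds.
\begin{itemize}
\item[{\rm(a)}] $\rk R=1$ and $r\le2$.
\item[{\rm(b)}] $\rk R\ge2$ and $r=1$. There are $c\in\C^*$ and a unit $y$ with $f=y^d$, such that $R$ is generically the pull-back by $y$ of a connection on $\{y\in\C^*:y^d\ne c\}$. The non-trivial local monodromies of the latter at the points $y^d=c$ are pseudo-reflections with the same determinant. Moreover, the classes in the line vanish near each $p\in\overline X$ with $f(p)\ne0,\infty$.
\end{itemize}
\end{lmm}
\begin{proof}
The map $f:X\to T=(\C^*)^r$ is affine and quasi-finite, so $\mathcal M=f_+R$ is a regular holonomic $\mathcal D_T$-module. Put $t_i=-z_i\partial/\partial z_i$. The Mellin transform $\C(t)\otimes_{\C[t]}\mathcal M$ is $H^1_{\rm dR}(R\otimes f^t)$, with $z_i$ acting as the standard shift. The transform is exact, and its dimension is the Euler characteristic of the module \cite{LS}.

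The inverse image of the line is a non-zero submodule of $\mathcal M$. It contains a simple submodule $\mathcal N$, with $\chi(\mathcal N)\le1$. By adjunction, $\mathcal M$ has no submodule supported at a point. So $\mathcal N$ is the minimal extension of an irreducible connection $V$ on an open subset of the curve $C=\overline{f(X)}\subset T$, and $R$ is a constituent of $f^*V$.

Let the normalization of $C$ have genus $g$ and $h$ points at infinity. The $f_i$ are independent units on it, so $h\ge r+1$. The Euler-Poincar\'e formula reads
$$1\ \ge\ \chi(\mathcal N)=(2g-2+h)\rk V+\sum_c\rk(M_c-1),$$
where $c$ runs over the normalization and $M_c$ is the local monodromy. If $r\ge2$, this forces $r=2$ and $\rk V=1$. So (a) holds if $\rk R=1$.

Let $\rk R\ge2$. Then $r=1$ and $C=\C^*$. As $V$ is irreducible of rank at least 2, it has exactly one singular point $c\in\C^*$, the matrix $M_c$ is a pseudo-reflection, and $\chi(\mathcal N)=1$.

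Let $G^0$ be the identity component of the Zariski closure of the monodromy of $V$. Since $f^*V$ is semisimple, $R$ corresponds to a subspace $W$ of a fibre of $V$, and $W$ is irreducible under $G^0$. If $M$ is any conjugate of $M_c$ in the monodromy group, then $W\cap MW$ is non-zero and $G^0$-stable. So $MW=W$. The stabilizer of $W$ in $\pi_1(\C^*\setminus\{c\})$ therefore has finite index and contains all loops around $c$. It corresponds to a cover $z=y^d$, on which $W$ defines the required connection.

Finally, $\mathcal N$ lies in the direct image of the minimal extension of $R$ across the points $p$ with $f(p)\ne0,\infty$, because the quotient of $\mathcal M$ by this direct image has finite support. The transform of $\mathcal N$ is the given line. This proves the last assertion.
\end{proof}

\subsection{The number of parameters of an extension}
A non-split extension of two simple objects of different types is non-split as a connection. Indeed, a horizontal splitting would be unique, hence equivariant. By taking traces, it stays non-split on finite covers.

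\begin{prp}\label{edge}
Let $\rho_1,\rho_2$ be strongly irreducible equivariant families of different types, of ranks $n_1,n_2$, with $N(\rho_i)\le2n_i-1$. If they have a non-split extension, in either order, then
\begin{align}
N(\rho_1\oplus\rho_2)&\le N(\rho_1)+2n_2,\label{e1}\\
N(\rho_1\oplus\rho_2)&\le 2(n_1+n_2)-2.\label{e2}
\end{align}
\end{prp}
\begin{proof}
Dualizing if necessary, we have a non-zero $\Lambda$-invariant class in $H^1_{\rm dR}(\Hom(\rho_1,\rho_2))$. Put $U_i=U(\rho_i)$ and
$$r=N(\rho_1\oplus\rho_2)-\dim(U_1+U_2).$$
If $r=0$, both inequalities are clear.

Let $r\ge1$. Choose $w_1,\dots,w_r\in\Lambda$ annihilated by $U_1+U_2$ and independent as functionals on $U(\rho_1\oplus\rho_2)$. By Corollary \ref{const}, we may assume that on $s^0+\sum t_iw_i$
$$\Hom(\rho_1,\rho_2)\cong\Hom(\rho_1^0,\rho_2^0)\otimes f^t,$$
where the $f_i$ have independent divisors. By Schur's lemma, the given shifts differ from the standard ones by factors in $\C(t)^*$. The class stays non-zero, as $s^0$ is very general, and so spans a line stable under the standard shifts.

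On a finite \'etale cover, $\Hom(\rho_1^0,\rho_2^0)$ is a direct sum of strongly irreducible connections. The class has a non-zero component in one of them, say $R$, and Lemma \ref{line} applies.

\smallskip\noindent\underline{Case (a)}.
Here $\rho_2^0\cong\rho_1^0\otimes R$. So $n_1=n_2$, $U_1=U_2$ and $N(\rho_1\oplus\rho_2)\le N(\rho_1)+2$. This gives \eqref{e1}. It also gives \eqref{e2}, because $N(\rho_1)=0$ if $n_1=1$, and $2n_1+1\le4n_1-2$ if $n_1\ge2$.

\smallskip\noindent\underline{Case (b)}.
Here $r=1$, and \eqref{e1} follows. If \eqref{e2} fails, then
$$U_1\cap U_2=0,\qquad\dim U_1=2n_1-1,\qquad\dim U_2=2n_2-1.$$
The exponents of $R$ have the form ${\rm const}+\beta(s^0)$. As $s^0$ is very general, they determine their weights $\beta$. By Lemma \ref{line}, the lists of weights of $R$ at the zeros of $f$ are proportional to each other, and so are those at the poles. At every other point the list is a multiple of $(\eta,0,\dots,0)$. We take $\eta=0$ if all these last lists vanish, and otherwise let $(\eta,0,\dots,0)$ be the list at a point $p_0$ where it does not.

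The connection $R$ is a constituent of $(\rho_1^0)^*\otimes\rho_2^0$, and $(\rho_1^0)^*$ is one of $R\otimes(\rho_2^0)^*$. Hence, modulo $U_2$, the set of weights of $R$ at a point is a translate of that of $\rho_1^*$. It has at most $n_1$ elements, and the differences at all points together span a space of dimension $2n_1-1$. The zeros of $f$ contribute at most $n_1-1$ dimensions, and so do the poles. Therefore $\eta\notin U_2$. In the same way $\eta\notin U_1$.

For $i=1,2$ choose $v_i\in\Q^m$ annihilated by $U_i$, with $\eta(v_i)\ne0$. Decompose the fibre of $\rho_1^0\oplus\rho_2^0$ into generalized eigenspaces of the local monodromy at $p_0$. Let $h_i$ act as $e^{\beta(v_i)}$ on those of weight $\beta$. Every multiplicative relation among the eigenvalues implies the corresponding linear relation among the weights. So $h_i$ belongs to the Zariski closure $G$ of the monodromy group of $\rho_1^0\oplus\rho_2^0$.

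Now $h_i$ is scalar on $\rho_i^0$, so every $G$-conjugate of $h_1$ commutes with $h_2$. On $R$, each $h_i$ is the identity plus a non-zero multiple of the same projector $\Pi$ of rank one. Thus the conjugates of $\Pi$ commute with each other. Distinct commuting projectors of rank one are orthogonal, so these conjugates are finite in number. A subgroup of finite index of $G$ then fixes a line in $R$. This contradicts the strong irreducibility of $R$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}
\subsection{Linked families}
A prepared family is {\bf linked} if, for every partition of its types into two non-empty classes, some two composition factors with types in different classes have a non-split extension. A family with one type is linked.

\begin{lmm}\label{link}
If $E$ is linked and $H$ is a rational hyperplane, then $E|_H$, once prepared, is linked.
\end{lmm}
\begin{proof}
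For each partition of the types of $E$ choose an extension as in the definition. Let $E'$ be the direct sum of $E$ and these extensions. Then $E'|_H$ and $E|_H$ have the same set of composition factors. Pass to a cover and a sublattice of $\Lambda_H$ which prepare $E|_H$. After translating $H$, the family $E'$ has a $\Lambda_H$-stable model $\mathcal E$, with a logarithmic extension to $\overline X$, over the local ring $\mathcal O$ of $S$ along $H$. Put $\epsilon=\alpha(s)-c$.

Suppose that a partition $P\sqcup Q$ of the types of $E|_H$ admits no non-split extension. A linear projection $S\to H$ makes $\mathcal E/\epsilon^j\mathcal E$ an equivariant family on $H$, filtered by copies of $E'|_H$. By d\'evissage it splits uniquely into a part with types in $P$ and a part with types in $Q$. The projectors $\pi_j$ onto the first part are horizontal, commute with $\epsilon$, and are compatible as $j$ varies.

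If $\pi_j$ has a pole of order $k$ at $p\in\overline X\setminus X$, its leading coefficient shows that $k$ is a difference of two eigenvalues of the residue modulo $\epsilon$. So the orders of the poles are bounded independently of $j$. By the theorem on formal functions on $\overline X$, the $\pi_j$ come from a horizontal projector over the completion of $\mathcal O$. Over its fraction field $\widehat L$ we get a decomposition of connections
$$E'\otimes\widehat L=E_P\oplus E_Q.$$
Both summands are non-zero. They have no common constituent, since their reductions have none. So they define a partition of the types of $E$. The extension chosen for this partition is a summand of $E'$, and so splits as a connection over $\widehat L$. De Rham cohomology commutes with extension of constants, so it splits over $L$, a contradiction.
\end{proof}

\subsection{Induction on the rank}
Assume the theorem for all ranks smaller than $n$, on all curves. By Lemma \ref{model} we take $E$ equivariant, and we may assume $N(E)>0$. By Theorem \ref{wall}, $E$ has a wall $H$. Let $E_0$ be $E|_H$, prepared. By Lemma \ref{link}, Proposition \ref{bal} and Lemma \ref{inherit}, it has the following properties:
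\begin{center}
it is linked, its composition factors are balanced, and its types have rank less than $n$.
\end{center}

Suppose that $E_j$ has these properties and has a composition factor $\rho\otimes D$ with $\dim D\ge2$. By Proposition \ref{wallD}, $D$ has a wall $H'$. Let $E_{j+1}$ be $E_j|_{H'}$, prepared. It has the same three properties.

Let $\delta_j$ be the length of $E_j$ minus the number of its types. We claim that $\delta_{j+1}\ge\delta_j+1$. Indeed, the restriction of $\rho\otimes D$ breaks into two pieces $\rho|_{H'}\otimes D_1$ and $\rho|_{H'}\otimes D_2$. Take the first piece, and the restriction of one composition factor of each other type. These already contain every type of $E_{j+1}$, and $\delta_j+1$ non-zero pieces remain.

So the process stops at some $E_k$, all of whose composition factors are strongly irreducible families. Let $\rho_1,\dots,\rho_\ell$ be its types, let $n_i$ be their ranks, and put $n'=\sum n_i$. Then $k\le\delta_k\le n-n'$, and \eqref{drop} gives
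$$N(E)\le1+(n-n')+N(\rho_1\oplus\dots\oplus\rho_\ell).$$

If $\ell=1$, then $n'<n$, and the induction hypothesis gives $N(E)\le n+n'\le2n-1$.

Let $\ell\ge2$. Since $E_k$ is linked, we can number the types so that each $\rho_i$ with $i\ge2$ is joined to an earlier one by a non-split extension. By \eqref{e2}, the first two contribute at most $2(n_1+n_2)-2$. By \eqref{e1}, each further $\rho_i$ adds at most $2n_i$. Hence
$$N(E)\le1+(n-n')+(2n'-2)\le2n-1.$$
This proves Theorem \ref{main}. \qed

\part{Euler integrals and equations related to the Dotsenko-Fateev equation}
In \S\ref{Eu}, the bound is transferred to individual equations with an Euler integral.\par\noindent
\S\ref{Th} improves it for equations of order three with three singular points.\par\noindent
In \S\ref{No}, such an equation with six free exponents is shown to have no shift operator.\par\noindent
\S\ref{Ta} tabulates the results.

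\section{Equations with an Euler integral}\label{Eu}
Let $Y\to X$ be a smooth morphism of affine varieties over $\C$, let $P_1,\dots,P_k$ be units on $Y$, and let $\ell\in\C^k$. An {\bf Euler integral} is a function
$$u(x)=\int_{\Delta(x)}P_1^{\ell_1}\cdots P_k^{\ell_k}\,\omega,$$
where $\omega$ is an algebraic relative $q$-form, the integrand is closed on the fibres, and $\Delta(x)$ is a locally constant family of twisted cycles.

After shrinking $X$, the morphism has a relative normal crossing compactification. Then the Gauss-Manin connection
$$\mathcal H(\ell)=H^q_{\rm dR}\Bigl(Y/X,\ d+\sum\ell_i\,dP_i/P_i\Bigr)$$
has regular singularities \cite{Del}, and depends only on $\ell$ modulo $\Z^k$. An irreducible equation is of {\bf Euler type} if it is a constituent of some $\mathcal H(\ell)$. This is so as soon as one of its non-zero solutions is an Euler integral.

For an equation $\rho$, let $d(\rho)$ be the dimension of the $\Q$-subspace of $\C/\Q$ spanned by all differences of two exponents at the same point.

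\begin{thm}\label{euler}
A strongly irreducible equation $\rho$ of order $n$ and of Euler type satisfies $d(\rho)\le2n-1$.
\end{thm}

\begin{cor}\label{riemann}
Consider a Fuchsian equation of order $n\ge2$ on $\PP^1$ with $h\ge3$ singular points, and any number of apparent ones. Suppose that its $h(n-1)$ exponent differences are independent in $\C/\Q$. If $(n,h)\ne(2,3)$, then no non-zero solution is an Euler integral, whatever the accessory parameters and the positions of the singular points.
\end{cor}
\begin{proof}
The Fuchs relation of a proper factor, combined with that of the equation, would give a rational relation among the differences. So the equation is irreducible, and strongly so by Remark \ref{conn}. Finally $h(n-1)>2n-1$ unless $(n,h)=(2,3)$.
\end{proof}

For example, this applies to every Heun equation with exponent differences $\sqrt2,\sqrt3,\sqrt5,\sqrt7$.

\subsection{Proof of Theorem \ref{euler}}
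We use the following known result.

\begin{prp}[\cite{BW}, \cite{BGLW}]\label{abs}
Let $\pi:Y\to Y'$ be a morphism of smooth complex varieties. The rank one local systems $\chi$ on $Y$ for which the perverse sheaf ${}^pH^iR\pi_*\chi$ has a given length form a finite Boolean combination of torsion translates of subtori.
\end{prp}

Here \cite{BW} shows that direct images and perverse cohomology are absolute functors and describes the absolute sets of rank one local systems, and \cite{BGLW} shows that the length is an absolute function. Theorem \ref{euler} follows from Theorem \ref{main} and the next proposition.

\begin{prp}\label{spread}
A strongly irreducible equation $\rho$ of Euler type is a member of a strongly irreducible contiguous family $E$ with $N(E)=d(\rho)$. The local monodromy of $E$ is trivial wherever that of $\rho$ is.
\end{prp}
\begin{proof}
Let $\rho$ be a constituent of $\mathcal H(\ell)$. Let $S\subset\C^k$ be the smallest affine subspace defined over $\Q$ which contains $\ell$. The Gauss-Manin connection over $\C(S)$ is a contiguous family, the shift operators being multiplications by monomials in the $P_i$. Let $E_1,\dots,E_a$ be the factors of a Jordan-H\"older series of this connection.

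Compute the cohomology with the logarithmic complex of \cite{Del}. We see that this series specializes to a filtration of $\mathcal H(s)$, provided that $s$ lies in a certain Zariski open subset of $S$ and that no non-constant residue along the boundary is an integer at $s$. After an integral shift within $S$, the point $\ell$ has both properties.

By the minimality of $S$, the local system with exponents $\ell$ lies in the same torsion translates of subtori as that of a very general point of $S$. By Proposition \ref{abs}, $\mathcal H(\ell)$ has length $a$. So the members of the $E_i$ at $\ell$ are irreducible, and $\rho$ is the member of one of them, say $E$. Reducibility on a fixed cover is a closed condition, so $E$ is strongly irreducible.

For an irreducible local system $V$ on $X$ and $j:X\to\overline X$, the length of $Rj_*V[1]$ is $1+\sum_p\dim\ker(M_p-1)$. The functor $Rj_*$ is exact on perverse sheaves, and each of these dimensions can only increase under specialization. Proposition \ref{abs}, applied to $Y\to\overline X$, shows that none of them increases at $\ell$. This gives the last assertion.

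At a rational point $s$, the connection $\mathcal H(s)$ is a summand of an ordinary Gauss-Manin connection, and has rational exponents by the local monodromy theorem. So the exponents of $E$ are affine functions on $S$ defined over $\Q$. The coordinates of $\ell$ in a rational chart of $S$ are independent in $\C/\Q$. Hence $d(\rho)=N(E)$.
\end{proof}

\section{Equations of order three with three singular points}\label{Th}
In this section $X=\PP^1\setminus\{0,1,\infty\}$. An irreducible equation of order 3 on $X$ is rigid if and only if some local monodromy has a two-dimensional eigenspace. It is then the equation of ${}_3F_2$, up to isomorphism, addition and a permutation of the singular points. Otherwise its index of rigidity is 0.

\begin{thm}\label{three}
An irreducible non-rigid contiguous family of rank $3$ on $X$ has $N\le4$. An irreducible non-rigid equation of order $3$ on $X$ of Euler type has $d\le4$.
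\end{thm}

Equality holds for the Dotsenko-Fateev equation \cite{DF}, whose shift operators are listed in \cite{H2}. In the form $Q(A)$ of \cite{Z}, its Riemann scheme is
$$\left\{\begin{matrix}
x=0&x=1&x=\infty\\
0&0&1+2A_2\\
-A_0-A_2&-A_1-A_2&1+A_2-A_3\\
A_0-A_2&A_1-A_2&1+A_2+A_3
\end{matrix}\right\}.$$

\begin{cor}
An irreducible contiguous family of spectral type $(211,211,1111)$, the type of $Z(A)$, has $N\le5$. The middle convolutions $mc_\mu\tilde Z(A)$ of the equation $\tilde Z(A)$ of {\rm\cite{Z}}, with $\mu$ free, have $N=5$.
\end{cor}
\begin{proof}
By an addition, make the two double eigenvalues equal to 1. Apply the middle convolution whose parameter is a non-integral exponent at $\infty$. The result has rank 3 and index of rigidity 0 \cite{Katz}, and $N$ drops by at most 1. So the bound follows from Theorem \ref{three}.

The family $mc_\mu\tilde Z(A)$ is a middle convolution of $Q(A)$ \cite[\S6]{Z}, hence contiguous. Its differences of weights span $A_0,\dots,A_3,\mu$.
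\end{proof}

\subsection{Proof of Theorem \ref{three}}
If $N\ge5$ or $d\ge5$, then two of the singular points have two independent differences each, and Remark \ref{conn} gives strong irreducibility. A two-dimensional eigenspace persists under specialization. So by Proposition \ref{spread} it is enough to treat families.

Suppose that $E$ is not rigid and $N(E)\ge5$. By Theorem \ref{main}, $N(E)=5$. Take $E$ equivariant. Restricting to a very general translate of a rational subspace, we may assume $\dim S=5$.

Let $a_i,b_i,c_i$ $(i=1,2,3)$ denote the exponents at $0,1,\infty$. Regard them for a moment as symbols with the single relation $\sum(a_i+b_i+c_i)=0$. The 18 differences at the same point and the 54 elements $\pm(a_i+b_j+c_k)$ form a root system $E_6$ in a rational space $\mathfrak h$ of dimension 6. Taking weights gives a surjection $\mathfrak h\to U(E)$, whose kernel is a line $\nu$. For a wall $H$, the elements of $\mathfrak h$ which are constant on $H$ form a plane $\Pi_H\supset\nu$.

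\smallskip\noindent\underline{Step 1}: $\Pi_H$ contains a root system $A_2$.
We have $N(E|_H)=4$. If $E|_H$ has three constituents of rank one, their Fuchs relations give, after renumbering, the roots $\pm(a_i+b_i+c_i)$, $i=1,2,3$.

Otherwise $E|_H$ has constituents $\chi$ and $\rho$ of ranks 1 and 2. Say $\chi$ has exponents $a_1,b_1,c_1$. Modulo $U(\rho)$, the family $\Hom(\chi,\rho)$ has one weight at each point, and the sum of these three is zero. So $N(\rho)\ge2$, and $\rho$ is strongly irreducible by Remark \ref{conn}. By Lemma \ref{link}, $\chi$ and $\rho$ have a non-split extension.

In the notation of the proof of Proposition \ref{edge}, $r=4-N(\rho)\ge1$ and $R$ has rank 2. So we are in case (b) of Lemma \ref{line}, with $r=1$ and $N(\rho)=3$. The zeros of $f$ contribute at most one dimension to $U(\rho)$, and so do its poles and its $c$-points. Hence the three singular points go to $0,c,\infty$; say $f(1)=c$. At $x=1$ the local monodromy of $R$ has a fixed vector and one non-zero weight. So, after renumbering,
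\begin{equation}\label{bb}
b_1-b_2\in\Z\ \text{ on }H,\qquad b_1-b_3\ \text{ is not constant on }H.
\end{equation}
The roots $b_1-b_2$ and $a_1+b_1+c_1$ generate the required $A_2$.

In this second case, the last assertion of Lemma \ref{line} shows that every extension of $\chi$ and $\rho$ splits near $x=1$. So on almost all translates of $H$, the local monodromy of $E$ at $x=1$ has a two-dimensional eigenspace.

\smallskip\noindent\underline{Step 2}: $\nu$ is spanned by a root.
By Theorem \ref{wall} there are two non-parallel walls $H,H'$. Then $\Pi_H\cap\Pi_{H'}=\nu$. The roots in $\Pi_H+\Pi_{H'}$ form a simply laced system of rank 3 containing two different $A_2$. It is therefore $A_3$, in which any two $A_2$ have a root in common.

\smallskip\noindent\underline{Step 3}: we may assume that this root is a difference.
Suppose it is $a_1+b_1+c_1$. By an addition make $a_1=b_2=0$. Then $\mu:=c_1=a_1+b_2+c_1$ is not constant. The family $mc_\mu E$ is irreducible and contiguous, of rank $2+2+2-3=3$ and index of rigidity 0 \cite{Katz}. Modulo $\Z$, its exponents are
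$$0,\ a_2+\mu,\ a_3+\mu;\qquad b_1+\mu,\ 0,\ b_3+\mu;\qquad-\mu,\ c_2-\mu,\ c_3-\mu.$$
This is an invertible linear change, so $N$ is still 5. The difference $b_1+\mu$ at $x=1$ is constant. Replace $E$ by $mc_\mu E$.

\smallskip\noindent\underline{Step 4}.
Take any wall $H$. Its $A_2$ contains the difference spanning $\nu$. So $H$ belongs to the second case of Step 1, and $\nu$ is spanned by the root $b_1-b_2$ of \eqref{bb}. Thus $b_1-b_2$ is a constant integer on all of $S$.

Choose a logarithmic extension at $x=1$ whose residue $B$ has eigenvalues $b_1,b_1,b_3$. Where $b_1-b_3\notin\Z$, the local monodromy has the same Jordan type as $B$. By Step 1, $\rk(B-b_1)\le1$ on infinitely many translates of $H$. These are Zariski dense, so the inequality holds identically. Then $E$ is rigid, a contradiction. \qed

\section{Non-existence of shift operators for $H_3$}\label{No}
Following \cite{H1}, the equation with Riemann scheme
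$$\left\{\begin{matrix}x=0&x=1&x=\infty\\0&0&e_5\\e_1&e_3&e_6\\e_2&e_4&e_7\end{matrix}\right\},\qquad e_1+\dots+e_7=3,$$
and accessory parameter $a$ is written, with $\theta=x\partial$, as
\begin{align*}
H_3(e,a)={}&x(\theta+e_5)(\theta+e_6)(\theta+e_7)+S_0(\theta)+a+(\theta-e_1+1)(\theta-e_2+1)\partial,\\
S_0(\theta)={}&-2\theta^3+(2e_1+2e_2+e_3+e_4-3)\theta^2\\
&+\bigl((e_3-1)(e_4-1)-e_1e_2-e_5e_6-e_6e_7-e_7e_5\bigr)\theta.
\end{align*}

\begin{thm}\label{noshift}
Let $a(e)$ be any algebraic function of $e=(e_1,\dots,e_6)$, and let $0\ne w\in\Z^6$. For very general $e$, there is no shift operator from $H_3(e,a(e))$ to $H_3(e+w,a(e+w))$, whichever branches of $a$ are taken.
\end{thm}

This covers the equation $E_3$ of \cite{H1,H2}, in which $a$ is a cubic polynomial.

\subsection{Polynomial solutions}
If $e_5=-k$ with $k=0,1,2,\dots$, then $H_3(e,0)$ acts on the polynomials of degree at most $k$.

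\begin{lmm}\label{irr}
The characteristic polynomial of this action is irreducible over $\C(e_1,e_2,e_3,e_4,e_6)$.
\end{lmm}
\begin{proof}
In the basis $x^j$ the matrix is tridiagonal. Put $T=e_3$ and $c=e_4+e_6-k-1$, and let $T\to\infty$. The diagonal entries are
$$S_0(j)=T(j^2+cj)+O(1).$$
The product of the two entries joining $j$ and $j+1$ is $Tm_j+O(1)$, where
$$m_j=(k-j)(j+e_6)(j+1)(j+1-e_1)(j+1-e_2).$$
So the eigenvalues are Laurent series in $1/T$:
$$\lambda_j=S_0(j)-\frac{m_j}{2j+1+c}+\frac{m_{j-1}}{2j-1+c}+O(1/T)\qquad(0\le j\le k).$$
A monic factor has polynomial coefficients, so the sum of its roots is a polynomial. If exactly one of $\lambda_j,\lambda_{j+1}$ were among these roots, the coefficient of $T^0$ in the sum would have a pole along $c=-2j-1$. Hence the factor has all the roots or none.
\end{proof}

\subsection{Proof of Theorem \ref{noshift}}
For very general $e$ the equation is strongly irreducible, as in Corollary \ref{riemann}, so a shift operator is an isomorphism. Suppose one exists. By Galois conjugation, every branch at $e$ is then isomorphic to some branch at $e+w$. So on a very general line $e^0+tw$, each branch is a strongly irreducible contiguous family. It has $N=1$, because $w\ne0$. By Lemma \ref{model} and Theorem \ref{wall}, the equation is reducible at infinitely many points of this line.

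At each such point, the equation or its adjoint has a solution $x^{\epsilon_0}(x-1)^{\epsilon_1}P(x)$. Here $P$ is a polynomial of some degree $k$, and $\epsilon_0+\epsilon_1+\epsilon_\infty=-k$ for a choice of one exponent at each singular point. We may assume that the same choices occur at infinitely many of the points. Adjunction, additions and renumbering preserve the form $H_3$, and change the accessory parameter to $\pm a$ plus a polynomial in $e$. So we may assume that the solution is $P$ and that $e_5=-k$.

Since $e^0$ is very general, $e_5$ is not constant on the line. So $k$ is unbounded, and each of our points is a generic point of the hyperplane $e_5=-k$. There $-a$ is a root of the characteristic polynomial in Lemma \ref{irr}, and has degree $k+1$ over the function field of the hyperplane. For almost all $k$, however, this degree is at most the degree of the algebraic function $a$. This is a contradiction. \qed

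\section{Table of the bounds}\label{Ta}
The table compares the number of exponent differences allowed by a spectral type with the largest $N$ of a strongly irreducible contiguous family of that type.
$$\begin{array}{lcccl}
\text{spectral type}&\text{order}&\text{differences}&\text{largest }N&\text{attained by}\\[2mm]
(11,11,11)&2&3&3&\text{Gauss}\\[1mm]
(11,11,11,11)&2&4&\le3&\\[1mm]
(111,111,111)&3&6&4&\text{Dotsenko-Fateev}\\[1mm]
(211,211,1111)&4&7&5&mc_\mu\tilde Z(A)\\[1mm]
(1^n,(n-1)1,1^n)&n&2n-1&2n-1&{}_nF_{n-1}
\end{array}$$
We do not prove that the families in the last column are the only extremal ones.

\begin{rmk}
The table might suggest that a contiguous family with all exponent differences free must be rigid. This is false. The tensor product of two Gauss equations with disjoint sets of singular points has spectral type $22$ at six points and index of rigidity $-16$. All six of its differences are free.
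\end{rmk}

\end{document}
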